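\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Tight Width Bounds for Confluent Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A confluent drawing represents adjacency by smooth curves through a planar system of tracks. It is strict if these curves are unique, and outerconfluent if the vertices lie on the boundary of a disk. We prove that the largest clique-width of an $n$-vertex strict outerconfluent graph is $\Theta(\log n)$, and that these graphs have twin-width at most $53$. Either one of the two restrictions suffices for bounded twin-width, but both are needed for logarithmic clique-width: the largest clique-width is $\Theta(\sqrt n)$ for strict confluent graphs and $\Theta(n)$ for outerconfluent graphs.
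\end{abstract}

\section{Introduction}

A \emph{confluent drawing} \citep{DEGM} depicts a graph by non-crossing tracks that merge and split like railway lines. Two vertices are adjacent when a train could run between them without reversing. In an \emph{outerconfluent} drawing the tracks lie in a disk and the vertices on its boundary \citep{HPSS}. In a \emph{strict} drawing each edge has only one route, and no route returns to its starting vertex \citep{EHLNSV}. Even drawings with both properties can represent dense graphs, so the natural measures of their complexity are the widths designed for dense graphs, such as clique-width and twin-width.

Drawings that are suitably close to trees represent graphs of bounded clique-width \citep{EGM,FGKN}. \citet{Epp} showed that strict outerconfluent graphs in general have unbounded clique-width and bounded twin-width. His lower bound on clique-width grows more slowly than $\log n$, and his upper bound on twin-width comes from a counting argument and is not explicit. He asked for the true growth rate of the clique-width, noting that superlogarithmic growth would obstruct algorithmic applications. He also asked for a better twin-width bound, and whether twin-width stays bounded when either restriction on the drawing is removed. We are not aware of later progress on these questions.

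We answer all of them, as follows.
\begin{itemize}
\item The largest clique-width of an $n$-vertex strict outerconfluent graph is $\Theta(\log n)$ (\cref{thm:log}). Consequently, problems such as minimum dominating set and $3$-coloring take polynomial time on these graphs, even when no drawing is given (\cref{cor:alg}).
\item Strict outerconfluent graphs have twin-width at most $53$ (\cref{thm:53}).
\item All outerconfluent graphs (\cref{thm:outer}) and all strict confluent graphs (\cref{thm:strict}) have bounded twin-width. With neither restriction, twin-width is unbounded \citep{Epp}.
\item The largest clique-width is $\Theta(\sqrt n)$ for strict confluent graphs (\cref{thm:sqrt}) and $\Theta(n)$ for outerconfluent graphs (\cref{thm:linear}).
\end{itemize}

The logarithmic upper bound holds because strictness forces three sharp angles in every interior face. The number of faces then decays exponentially with their depth, as in the treewidth bound of \citet{KB} for hyperbolic tilings. The matching lower bound uses a variant of Eppstein's recursive graphs with a new analysis. The constant $53$ comes from greedily merging intervals, in the manner of \citet{GM}. For the two larger classes we use the characterizations of ordered graphs of bounded twin-width by \citet{TW4}. In the strict case, the order combines the layering of planar digraphs due to \citet{Tho} with a tour of a spanning tree.

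\section{Definitions}

\begin{definition}
A \emph{confluent drawing} is a finite set of smooth curves in the plane, called \emph{tracks}, that meet only at their endpoints. Each endpoint is a \emph{vertex} or a \emph{junction}, and the tracks at a junction share a tangent line. An \emph{edge curve} is a smooth curve along the tracks that has vertices at its two ends and nowhere else. As in \citet{EHLNSV}, it is allowed to use a track more than once. Two distinct vertices are adjacent when an edge curve joins them. The drawing is \emph{outerconfluent} if it lies in a disk with the vertices on the boundary. It is \emph{strict} if no edge curve joins a vertex to itself, no two edge curves join the same pair, and every track is used.
\end{definition}

We put every drawing into a normal form without changing its edge curves. Delete the unused tracks. Replace each junction by two binary trees, one for each of its sides, with their roots joined by a track. Use another binary tree to gather the tracks at each vertex into one. The result is a plane graph $H$, whose elements we call \emph{nodes} and \emph{tracks}. Each vertex has degree at most one in $H$. Each junction has one \emph{trunk} and two \emph{branches}, and the angle between its branches is \emph{sharp}. If the represented graph is connected, then so is $H$.

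A \emph{dart} $e$ is a track with a direction, and $\bar e$ is its reverse. A \emph{smooth walk} is a sequence of consecutive darts that passes through each junction from the trunk to a branch or from a branch to the trunk. We regard it as starting and ending at a vertex or in the middle of a track, so two smooth walks that meet must share a track. We write $x\to y$, and say that $x$ \emph{reaches} $y$, if a smooth walk leads from the dart or vertex $x$ to the dart or vertex $y$. For darts, $e\to f$ is equivalent to $\bar f\to\bar e$.

\begin{lemma}\label{lem:strict}
A strict drawing has the following properties.
\begin{enumerate}
\item[(a)] There is at most one smooth walk from a dart $e$ to a dart $f$, and none from $e$ to $\bar e$. In particular, no smooth walk repeats a track.
\item[(b)] Two smooth walks that meet have a single subpath in common.
\item[(c)] If smooth walks $Q$ and $Q'$ share no track, then all smooth walks that use a dart of $Q$ and later a dart of $Q'$ have a dart in common.
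\end{enumerate}
\end{lemma}

\begin{proof}
Every track lies on an edge curve, so we can extend $e$ backward and $f$ forward to vertices. A failure of (a) would thus give two edge curves with the same ends, or one from a vertex to itself.

For (b), suppose that one walk uses $e$ and later $f$. Suppose that the other, directed so as to use $e$, also uses the track of $f$. If it uses $\bar f$ after $e$, then $e\to f\to\bar e$. If it uses $\bar f$ before $e$, then $\bar f\to e\to f$. If it uses $f$ before $e$, then a smooth walk repeats $e$. Each case contradicts (a). So it uses $f$ after $e$, and by (a) the two walks agree in between.

For (c), take any such walk $R$ and splice part of it between an initial part of $Q$ and a final part of $Q'$. This gives a smooth walk from the first dart of $Q$ to the last dart of $Q'$, which by (a) is independent of $R$. Its last dart in $Q$ belongs to $R$.
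\end{proof}

\begin{definition}
The \emph{clique-width} of a graph is the least number of colors with which it can be built from colored single vertices, using disjoint unions, recolorings of a whole color class, and additions of all edges between two color classes. A \emph{rank decomposition} is a tree of maximum degree three whose leaves are the vertices. Each tree edge defines a \emph{cut} of the vertices into two sides, whose \emph{rank} is that of the adjacency matrix between the sides over $\mathbb Z_2$. The \emph{width} of the decomposition is the largest of these ranks, and the \emph{rank-width} is the least possible width.
\end{definition}

Rank-width is at most clique-width \citep{OS}. We use the standard fact that, for any set $U$ of at least two vertices, some cut of a given rank decomposition has at least $|U|/3$ members of $U$ on each side.

\begin{definition}
A \emph{twin-width decomposition} starts from singleton clusters of vertices and merges two clusters at a time until one remains. Two clusters are joined by a \emph{red edge} if there is both an edge and a non-edge between them. The \emph{twin-width} is the least $d$ such that some decomposition keeps all red degrees at most $d$ \citep{TW1}.
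\end{definition}

In proving upper bounds on rank-width or twin-width, we may treat each connected component separately.

\section{Logarithmic clique-width}

\subsection{Lower bound}

\begin{definition}
The graph $F_k$ has vertices $0,\dots,4^k-1$. For $0\le i\le k$ and $0\le j<4^{k-i}$, define the \emph{level-$i$ sets} $C_{i,j}$ by
\[ C_{0,j}=\{j\},\qquad C_{i+1,j}=C_{i,4j}\cup C_{i,4j+2}. \]
For each two consecutive sets $C_{i,j}$ and $C_{i,j+1}$, include all edges between them. The \emph{height} of a vertex is the highest level of a set containing it.
\end{definition}

The level-$i$ sets are disjoint and have size $2^i$. If $j$ is odd, every vertex of $C_{i,j}$ has height exactly $i$. A vertex of height $i$ has at most $2(1+2+\dots+2^i)<2^{i+2}$ neighbors.

\begin{lemma}
$F_k$ is strict outerconfluent.
\end{lemma}

\begin{proof}
For each $i<k$, place points $p_{i,j}$ from left to right on the line $y=i$, with $p_{0,j}$ representing vertex $j$. Join consecutive points by low arches that leave both ends vertically upward. For even $j$ and $i<k-1$, add a track that leaves $p_{i,j}$ upward between its arches and arrives at $p_{i+1,\lfloor j/4\rfloor}$ from below. No tracks need to cross.

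The vertices that can climb to $p_{i,j}$ are those of $C_{i,j}$, each by a unique route. An edge curve climbs, crosses one arch, and descends, so the drawing represents $F_k$ and has no loops. One end of each arch has an odd index. Hence the level of the arch is the smaller of the heights of the two vertices, and these vertices determine the curve.
\end{proof}

\begin{lemma}\label{lem:lower}
$F_k$ has rank-width at least $k/8$.
\end{lemma}

\begin{proof}
In any rank decomposition, choose a cut $(X,Y)$ with at least a third of $C_{k,0}$ on each side. Call a set \emph{$X$-heavy} or \emph{$Y$-heavy} if at least a third of it lies on that side. Every set is heavy for some side. For each $i<k$, the set $C_{k,0}$ is a disjoint union of level-$i$ sets, so level $i$ has both an $X$-heavy set and a $Y$-heavy set. It therefore has an $X$-heavy set next to a $Y$-heavy set. Fix such a pair for each $i<k$ that is divisible by four.

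After possibly exchanging $X$ and $Y$, the $Y$-heavy set has the odd index in at least $k/8$ of these pairs. For each such level $i$, choose $y_i\in Y$ in the $Y$-heavy set, so that $y_i$ has height $i$. The vertices chosen at lower levels together have fewer than
\[ 2^{i-2}+2^{i-6}+\dots=\tfrac4{15}\,2^i<\tfrac13\,2^i \]
neighbors. Thus the $X$-heavy set contains a vertex $x_i\in X$ adjacent to none of them, and $x_i$ is adjacent to $y_i$. The rows $x_i$ and columns $y_i$ form a triangular matrix with ones on its diagonal, so the cut has rank at least $k/8$.
\end{proof}

\subsection{Upper bound}

\begin{lemma}\label{lem:cut}
If the nodes of a strict drawing are split into two sets with $s$ tracks between them, then the resulting cut $(X,Y)$ of the vertices has rank at most $s$.
\end{lemma}

\begin{proof}
Classify each edge from $X$ to $Y$ by the first of these tracks on its curve. The class of a track $e$ is a product $A_e\times B_e$. Here $A_e$ consists of the vertices of $X$ that reach $e$ before any other of the $s$ tracks, and $B_e$ consists of the vertices of $Y$ that can be reached by continuing. By strictness the classes are disjoint, so the matrix of the cut is a sum of $s$ matrices of rank at most one.
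\end{proof}

The \emph{depth} of a face of $H$ is its distance from the unbounded face in the dual graph.

\begin{lemma}\label{lem:depth}
In a connected strict outerconfluent drawing with $n\ge2$ vertices, every face has depth at most $1+\log_{3/2}n$.
\end{lemma}

\begin{proof}
The boundary walk of a bounded face contains no vertex, so it is smooth except at sharp angles. If it had no sharp angle, a smooth walk would repeat a dart. If it had one, a smooth walk would enter along the trunk at that angle and leave along the same trunk. If it had two, there would be two smooth walks between their trunks. By \cref{lem:strict}(a), each bounded face therefore has at least three sharp angles.

Let $f_i$ count the faces of depth at least $i$, and let $t$ count the junctions. Each junction has one sharp angle, so $t\ge3f_1$. Euler's formula gives $f_1=(t-n)/2+1$, and hence $f_1\le n-2$.

For $i\ge1$, let $H_i$ be the union of the boundaries of the faces of depth at least $i$. These are exactly the bounded faces of $H_i$, because every shallower face can be reached from outside without crossing $H_i$. The nodes of $H_i$ have degree two or three. If $t_i$ of them have degree three, Euler's formula gives $f_i\ge t_i/2$. At a sharp angle of a face of depth at least $i+1$, all incident faces have depth at least $i$, so the junction has degree three in $H_i$. Thus $t_i\ge3f_{i+1}$ and $f_{i+1}\le\frac23f_i$. It follows that $f_i\le(2/3)^{i-1}n$.
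\end{proof}

\begin{lemma}\label{lem:upper}
Every $n$-vertex strict outerconfluent graph has rank-width at most $2\log_{3/2}n+3$.
\end{lemma}

\begin{proof}
Assume that the graph is connected, and let $h$ be the largest depth of a face. Take a breadth-first spanning tree of the dual of $H$, rooted at the unbounded face. The tracks that it does not cross form a spanning tree $T$ of $H$. Removing a track from $T$ splits the nodes into two sets. The tracks between these sets are dual to a fundamental cycle of the breadth-first tree, so there are at most $2h+1$ of them. Every vertex is a leaf of $T$, and repeatedly deleting the other leaves gives a rank decomposition. Now apply \cref{lem:cut,lem:depth}.
\end{proof}

In general, passing from rank-width to clique-width can cost an exponential. Bounded twin-width removes this loss, by the following result.

\begin{lemma}[\citet{BFLP}]\label{lem:traces}
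In a graph of twin-width at most $d$, the neighborhoods of the vertices have at most $(d+2)2^{d+1}|A|$ distinct intersections with any nonempty vertex set $A$.
\end{lemma}

\begin{lemma}\label{lem:convert}
Given a rank decomposition of width $r\ge1$ for a graph of twin-width at most $d$, one can find in polynomial time a clique-width construction with at most $(d+2)2^{d+2}r$ colors.
\end{lemma}

\begin{proof}
The rows of the matrix of each cut are determined by their entries in a column basis. By \cref{lem:traces}, there are at most $q=(d+2)2^{d+1}r$ distinct rows. Now use the usual construction \citep{OS}. Root the decomposition, and build the subgraph below each tree node with its vertices colored by their neighborhoods outside that subgraph. To combine two children, give them disjoint palettes, take their union, join the pairs of colors that should be adjacent, and merge colors whose outside neighborhoods now agree. This uses at most $2q$ colors.
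\end{proof}

\begin{theorem}\label{thm:log}
The largest clique-width and the largest rank-width of an $n$-vertex strict outerconfluent graph are both $\Theta(\log n)$.
\end{theorem}

\begin{proof}
For the lower bounds, apply \cref{lem:lower} with $k=\lfloor\log_4n\rfloor$ and add isolated vertices. For the upper bounds, use \cref{lem:upper,lem:convert} and the bounded twin-width of these graphs (\citealp{Epp}, or \cref{thm:53} below).
\end{proof}

\begin{corollary}\label{cor:alg}
Every problem that can be solved in time $2^{O(w)}n^{O(1)}$ from a clique-width construction with $w$ colors can be solved in polynomial time on strict outerconfluent graphs, given neither a drawing nor a vertex order.
\end{corollary}

\begin{proof}
For a graph of rank-width at most $k$, the algorithm of \citet{OS} finds a rank decomposition of width at most $3k+1$ in time $8^kn^{O(1)}$. Take $k$ from \cref{lem:upper} and apply \cref{lem:convert}.
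\end{proof}

Examples include minimum dominating set \citep{BLRV} and coloring with any fixed number of colors \citep{Lam}.

\section{Bounded twin-width}

\subsection{An explicit bound}

Order the vertices of a strict outerconfluent drawing from left to right along the boundary. Partition them into intervals, called \emph{blocks}, and number the blocks in order. Two blocks are \emph{far} if their numbers differ by at least three.

\begin{lemma}\label{lem:merge}
If there are at least two blocks, then some two consecutive blocks have the following property. The vertices in their union $K$ have at most nine distinct neighborhoods in $F$, the union of the blocks that are far from both.
\end{lemma}

\begin{proof}
Call an edge \emph{long} if it joins far blocks. We may assume that there is a long edge. The \emph{span} of an edge is the closed interval between its ends. Call an edge a \emph{cover} if its span contains a long edge whose curve is disjoint from its own.

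If a cover exists, let $P^*$ be the curve of a cover of shortest span. Among the long edges in that span with curves disjoint from $P^*$, choose one of shortest span. If no cover exists, choose any long edge of shortest span. Let the chosen edge be $pq$, with $p<q$, and let $P$ be its curve. We say that the vertices between $p$ and $q$ are \emph{below} $P$. By \cref{lem:strict}(b), an edge curve with both ends in $[p,q]$ never goes above $P$, so it avoids $P^*$. Hence $[p,q]$ contains no long edge other than $pq$.

Let $K$ consist of two consecutive blocks strictly between those of $p$ and $q$. Every edge from $u\in K$ to $v\in F$ is long, so $v\notin[p,q]$. Its curve therefore joins $P$ from below, follows it, and leaves it above. Call the edge \emph{forward} or \emph{backward} according to whether it follows $P$ toward $q$ or toward $p$. We show that the forward edges give the vertices of $K$ at most two distinct nonempty neighborhoods. The same holds symmetrically for backward edges, giving at most $3\cdot3$ neighborhoods in all.

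All forward curves from $u$ join $P$ at the same junction $f(u)$, since otherwise there would be two edge curves from $u$ to $q$. Likewise, all forward curves to $v$ leave $P$ at the same junction $g(v)$. When both are defined, $uv$ is a forward edge exactly when $f(u)$ precedes $g(v)$. Thus three distinct nonempty neighborhoods would give forward edges $u_iv_i$ with
\[ f(u_1),\ g(v_1),\ f(u_2),\ g(v_2),\ f(u_3),\ g(v_3) \]
in this order along $P$. Their three curves are pairwise disjoint. Indeed, they use disjoint parts of $P$. If two shared a track below $P$ in the same direction, some $u_i$ would have two edge curves to $q$. If they shared it in opposite directions, there would be an edge curve from $q$ to itself. Above $P$, the same argument applies with $p$.

Label each of the three curves \emph{left} or \emph{right}. If it meets $P^*$, use the direction in which it follows $P^*$. Otherwise, use the side of $K$ on which it ends. Two curves have the same label, say left. They cannot both meet $P^*$, because they would then share a dart by \cref{lem:strict}(c) applied to $P$ and $P^*$. If one of them meets $P^*$, redirect it to follow $P^*$ to its left end. The two curves remain disjoint.

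Both curves now run from $K$ to the left of $K$, so their spans are nested. The inner one has not been redirected, so it is long. The outer one is therefore a cover. Either no cover was supposed to exist, or its span is a proper subinterval of the span of $P^*$. Both cases are contradictions.
\end{proof}

\begin{theorem}\label{thm:53}
Strict outerconfluent graphs have twin-width at most $53$. A decomposition of this width can be found in polynomial time from the boundary order.
\end{theorem}

\begin{proof}
Maintain a partition into blocks, initially singletons. Divide each block into clusters according to the neighborhoods of its vertices in the blocks far from it. Clusters in far blocks are then never joined by a red edge. We keep the invariant that each block has at most nine clusters.

At each stage, find a pair of blocks as in \cref{lem:merge} by trying all consecutive pairs, and unite them. This does not increase the distance between any two blocks, so every old cluster lies inside a new cluster, and the invariant is preserved. Pass from the old clusters to the new ones by pairwise merges. Throughout this process, a cluster and its red neighbors lie in five consecutive new blocks. These comprise at most six old blocks, and so contain at most $54$ clusters. When one block remains, it has a single cluster.
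\end{proof}

\subsection{Ordered graphs}

An \emph{ordered graph} is a graph with a linear order on its vertices. A class of ordered graphs is \emph{hereditary} if it is closed under induced subgraphs, and \emph{small} if it has $2^{O(n)}$ members on $n$ vertices up to isomorphism. The \emph{grid rank} of an ordered graph is the largest $N$ such that the rows and the columns of its adjacency matrix can each be divided into $N$ intervals, with each of the $N^2$ resulting submatrices having at least $N$ distinct rows or $N$ distinct columns. Grid rank does not increase in induced subgraphs.

\begin{definition}
The \emph{ordered permutation graph} of a permutation $\pi$ has an edge between $i<j$ when $\pi(i)>\pi(j)$. In a \emph{matching family}, the vertex set consists of two copies $L$ and $R$ of $\{1,\dots,m\}$, for arbitrary $m$, with $L$ before $R$. The family is specified by three choices:
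\begin{itemize}
\item a relation $\diamond\in\{=,\ne,\le,\ge\}$, with $i\in L$ adjacent to $j\in R$ when $i\diamond j$;
\item whether each of $L$ and $R$ is a clique or an independent set;
\item a \emph{free} side, which may be ordered arbitrarily. The other side is ordered increasingly if it is $L$, and decreasingly if it is $R$.
\end{itemize}
\end{definition}

\begin{lemma}[{\citet[Theorems 1 and 2]{TW4}}]\label{lem:ordered}
For a hereditary class of ordered graphs, the following are equivalent: it has bounded grid rank; it is small; it contains neither all ordered permutation graphs nor all graphs of any matching family. When these conditions hold, its graphs have bounded twin-width, and decompositions of bounded width can be found from the order in polynomial time.
\end{lemma}

\subsection{Removing strictness}

\begin{lemma}\label{lem:cross}
In an outerconfluent drawing, let $a,b,c,d$ be vertices in this cyclic order, with $b$ adjacent to $d$.
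\begin{enumerate}
\item[(a)] A dart that reaches both $a$ and $c$ also reaches $b$ or $d$.
\item[(b)] If $ac$ is an edge, then $ab$ and $cd$ are both edges, or $ad$ and $bc$ are both edges.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the two walks from the dart form a connected set joining $a$ to $c$. One of them therefore shares a track with the curve of $bd$, and can continue along that curve to one of its ends. In (b), the two edge curves share a track, and we exchange their continuations there.
\end{proof}

\begin{theorem}\label{thm:outer}
Outerconfluent graphs, with their boundary orders, form a small class. They have bounded twin-width, and a decomposition of bounded width can be found in polynomial time from the boundary order.
\end{theorem}

\begin{proof}
The class is hereditary, so by \cref{lem:ordered} it suffices to exclude one graph from each of the listed families. The ordered permutation graph of $2413$ violates \cref{lem:cross}(b).

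Consider a matching family in which $L$ or $R$ is independent. If $u<u'$ in $L$ and $v<v'$ in $R$, and $uv$ and $u'v'$ are edges, then \cref{lem:cross}(b) forces $uv'$ and $u'v$ to be edges. Take $m=3$ and order the two sides in the same way. If $\diamond$ is $\ne$, the edges $(1,2)$ and $(2,3)$ force the non-edge $(2,2)$. Otherwise, the edges $(1,1)$ and $(2,2)$ force both $(1,2)$ and $(2,1)$, one of which is a non-edge.

Next suppose that both sides are cliques and that $\diamond$ is not $\ne$. For $m=3$, some vertex $z$ of the non-free side has exactly one neighbor on the free side. Place that neighbor between the other two free vertices $w$ and $w'$. Since $ww'$ is an edge, \cref{lem:cross}(b) forces $z$ to be adjacent to $w$ or $w'$, a contradiction.

The remaining family consists of the complements of all perfect matchings between $L$ and $R$. Take the twelve-vertex member ordered as
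\[ a,\ I_1,\ b,\ I_2,\ c,\ J_1,\ d,\ J_2, \]
where each $I_i$ and $J_j$ has two vertices. Its non-edges are $ad$, $bc$, and one pair from each product $I_i\times J_j$. The curves of $ac$ and $bd$ share a track. Since $ad$ is a non-edge, one dart $e$ of this track reaches $a$ and $d$, while $\bar e$ reaches $b$ and $c$. The vertices $a$ and $d$ separate $J_1$ from $J_2$, and all edges between these two sets are present. By \cref{lem:cross}(a), $e$ reaches all of $J_1$ or all of $J_2$. Likewise, $\bar e$ reaches all of $I_1$ or all of $I_2$. Then all edges between some $I_i$ and some $J_j$ are present, a contradiction.
\end{proof}

\subsection{Removing the disk}

Without a boundary, we must construct the vertex order. We first orient the tracks, by the propagation argument used for 2-satisfiability \citep{EIS}, and then apply the layering of \citet{Tho}.

\begin{lemma}\label{lem:layers}
After some tracks are subdivided, a connected strict drawing has a rooted spanning tree $T$ and a partition of its nodes into layers $0,1,2,\dots$ with two properties. Every edge curve lies within three consecutive layers. Every path to the root of $T$ meets each layer in a single smooth path, or not at all.
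\end{lemma}

\begin{proof}
Let $O$ be a maximal set of darts that is closed under $\to$ and contains no two opposite darts. Suppose that neither $e$ nor $\bar e$ is in $O$. The darts reached from $e$ include no opposite pair, as otherwise $e\to\bar e$. None is opposite to a dart of $O$, as otherwise $\bar e\in O$. Adding them would enlarge $O$, so in fact $O$ orients every track.

If the trunk of a junction points inward, both branches point outward. If the trunk points outward and a branch does too, subdivide that branch and reverse its half at the junction. Each subdivision node is then a source, and each junction has either an incoming trunk and two outgoing branches, or the reverse. Consequently every directed path is smooth. An edge curve can disagree with its previous orientation only at a source, so it is a directed path or the union of two directed paths with the same first node.

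Choose a root, and let $U_0$ consist of the nodes reached from it by directed paths. For odd $i$, let $U_i$ consist of the nodes with a directed path to $U_{i-1}$. For even $i>0$, let it consist of the nodes with a directed path from $U_{i-1}$. Paths of length zero count. These sets increase until they contain every node. Layer $0$ is $U_0$, and layer $i>0$ is $U_i\setminus U_{i-1}$. A directed path that meets $U_i$ lies within $U_{i+1}$, so each directed path lies in two consecutive layers. This gives the first property.

Give each non-root node of layer $i$ as its parent its neighbor on a shortest directed path to $U_{i-1}$ if $i$ is odd, or from $U_{i-1}$ if $i$ is even. For $i=0$, use the root in place of $U_{i-1}$. Along a path to the root the layers never increase, and the part within one layer is a directed path. This gives the second property.
\end{proof}

The \emph{tour} of $T$ is the closed curve that bounds a thin neighborhood of $T$, starting at the root. It visits each vertex of the represented graph once. For sets of vertices, write $I<I'$ if the tour visits all of $I$ before $I'$.

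\begin{lemma}\label{lem:stems}
Let $I_1<\dots<I_k$ and $J_1<\dots<J_k$ be nonempty sets of vertices. We can mark $O(k)$ nodes and choose $O(k)$ disjoint \emph{stems}, each a subpath of a path to the root, with the following property. For all but $O(k)$ pairs $(a,b)$, every path in $H$ from $I_a$ to $J_b$ contains a marked node or meets two stems. The implied constants are absolute.
\end{lemma}

\begin{proof}
On the sphere, the outside of the tour is a disk, in which the tracks not in $T$ form disjoint chords. Cut the tour at the start of the visit to the first vertex of each $I_a$ and each $J_b$. This gives at most $2k$ arcs, each visiting at most one $I_a$ and one $J_b$.

The pairs of distinct arcs that are joined by chords form an outerplanar graph, so there are $O(k)$ such pairs. For each of them, cut the tour again at the ends of the first and last chord joining the pair. The other chords joining the pair lie between these two, and end on one smaller arc on each side. A chord with both ends on one of the original arcs has both ends on one smaller arc, since chords do not cross. Thus the $O(k)$ smaller arcs can be grouped into \emph{zones}, of one or two arcs each, so that every chord not used for cutting has both ends in one zone.

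Mark the root and each node at whose visit the tour was cut. Let $S$ be the smallest subtree of $T$ containing the marked nodes, and mark its nodes of degree three as well. The unmarked nodes of $S$ form $O(k)$ paths, which are the stems.

The tour goes around each subtree hanging from $S$ without being cut, so each node outside $S$ belongs to a single zone. Adjacent nodes outside $S$ belong to the same zone. The tour also follows each side of a stem, including the subtrees hanging on that side, without being cut. This assigns at most two zones to the stem, and its neighbors outside $S$ belong to these zones.

A path that avoids the marked nodes and meets at most one stem therefore has both ends in one zone, or in the two zones of one stem. Each zone visits at most two of the $I_a$ and two of the $J_b$. So only $O(k)$ pairs $(a,b)$ are joined by such paths.
\end{proof}

\begin{theorem}\label{thm:strict}
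Strict confluent graphs have bounded twin-width. A decomposition of bounded width can be found in polynomial time from a drawing.
\end{theorem}

\begin{proof}
Assume that the graph is connected. Apply \cref{lem:layers}, whose proof takes polynomial time. Order the vertices by layer, and within each layer by the tour. By \cref{lem:ordered}, it suffices to bound the grid rank of this order.

Fix a constant $k$ for which $k^2$ exceeds the number of exceptional pairs in \cref{lem:stems}. Suppose that the grid rank is $N$, where $N$ is sufficiently large in terms of $k$. Each submatrix of the corresponding division is nonzero and has at least $\log_2N$ distinct rows.

Some vertex $u$ of the first row interval has a neighbor $v$ in the last column interval. Some vertex $u'$ of the last row interval has a neighbor $v'$ in the first column interval. Writing $\lambda$ for the layer number, we have
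\[ \lambda(u')\le\lambda(v')+2\le\lambda(v)+2\le\lambda(u)+4. \]
The other row intervals thus lie within five layers, and at most four of them meet more than one layer. So we can select $k$ row intervals $I_1<\dots<I_k$ inside a single layer. Similarly, we can select $k$ column intervals $J_1<\dots<J_k$ inside a single layer.

Apply \cref{lem:stems} and choose a non-exceptional pair $(a,b)$. All edge curves from $I_a$ to $J_b$ lie within a fixed set of five layers. The stems meet these layers in $O(k)$ disjoint smooth paths, which we call \emph{pieces}. Each of the edge curves contains a marked node, contains an end node of a piece, or shares tracks with two pieces.

Let $Z$ contain all darts incident to marked nodes or to ends of pieces. For each ordered pair of pieces and each choice of their directions, add the common dart given by \cref{lem:strict}(c), if any smooth walk uses the pieces in that way. Then $|Z|=O(k^2)$, and every edge curve from $I_a$ to $J_b$ uses a dart of $Z$. So $u\in I_a$ is adjacent to $v\in J_b$ exactly when $u\to e\to v$ for some $e\in Z$. The row of $u$ in this submatrix is determined by which darts of $Z$ it reaches. Hence $\log_2N\le2^{|Z|}$, which bounds $N$ by a constant.
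\end{proof}

\section{Clique-width of the larger classes}

\begin{theorem}\label{thm:sqrt}
The largest clique-width of an $n$-vertex strict confluent graph is $\Theta(\sqrt n)$.
\end{theorem}

\begin{proof}
Planar graphs are strict confluent, and the $k\times k$ grid has clique-width at least $k$ \citep{GR}. For the upper bound, a strict drawing has $O(n)$ nodes \citep{EHLNSV}. Since $H$ has bounded degree, the planar separator theorem \citep{LT} splits any set of $m\ge2$ nodes into two parts of size at most $3m/4$, with $O(\sqrt m)$ tracks between them. Split recursively. Summing a geometric series shows that $O(\sqrt n)$ tracks leave each part. By \cref{lem:cut} the rank-width is $O(\sqrt n)$, and by \cref{thm:strict,lem:convert} so is the clique-width.
\end{proof}

For outerconfluent graphs we use monotone expanders. We spread their matchings over several copies of the vertex set, as in the unraveling construction that \citet{DSW} adapt from work of Kannan.

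\begin{lemma}[\citet{BY}]\label{lem:expander}
There are constants $d$ and $\varepsilon>0$ such that, for all sufficiently large $m$, there are strictly increasing partial functions $g_1,\dots,g_d$ from $\{1,\dots,m\}$ to itself with $\bigl|\bigcup_i g_i(A)\bigr|\ge(1+\varepsilon)|A|$ whenever $|A|\le m/2$.
\end{lemma}

\begin{theorem}\label{thm:linear}
The largest clique-width of an $n$-vertex outerconfluent graph is $\Theta(n)$.
\end{theorem}

\begin{proof}
Only the lower bound needs proof. Take vertices $1,\dots,(d+2)m$, with two adjacent when they differ by at most $m$. For each $i$ and each $x$ in the domain of $g_i$, add a vertex $w$ adjacent to the interval from
\[ \ell(w)=(i-1)m+x\qquad\text{to}\qquad r(w)=(i+1)m+g_i(x). \]
Order these extra vertices lexicographically by $(i,x)$. Then $\ell$ and $r$ are strictly increasing, and $r(w)-\ell(w)>m$. The graph has $\Theta(m)$ vertices.

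To draw it, place the extra vertices, junctions $y_1,\dots,y_{(d+1)m}$, and the numbered vertices in order on three horizontal lines, from top to bottom. Draw segments from $w$ to each $y_j$ with $\ell(w)\le j\le r(w)-m$, and from $y_j$ to $j,\dots,j+m$. Make every crossing a junction, and bend the tracks to be vertical at all junctions. In each of the two strips, the ends of the intervals increase from left to right. A descending curve therefore cannot escape across the leftmost or rightmost segment of the point at which it entered the strip. So $y_j$ reaches exactly $[j,j+m]$, and $w$ reaches exactly $[\ell(w),r(w)]$. Finally, attach a small loop above each $y_j$ that lets an ascending curve turn around and descend. This adds exactly the edges between numbered vertices.

Consider three families of pairs: $(j,j+m)$, $(w,\ell(w))$, and $(w,r(w))$. Within one family, the pairs with their first members on a specified side of a cut and their second members on the other side give a triangular submatrix with ones on its diagonal. A cut of rank $\rho$ therefore separates at most $6\rho$ pairs in all.

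In any rank decomposition, choose a cut with at least a third of $\{1,\dots,m\}$ on each side, and let $A$ be the smaller of these two parts. By \cref{lem:expander}, there are at least $\varepsilon m/3$ choices of $(i,x)$ with $x\in A$ and $g_i(x)\notin A$. For each choice, the cut separates two consecutive terms of
\[ x,\ x+m,\ \dots,\ \ell(w),\ w,\ r(w),\ \dots,\ g_i(x)+m,\ g_i(x). \]
These two terms form a pair in one of the families, and each pair occurs in at most $2d$ of the sequences. Hence $\rho\ge\varepsilon m/(36d)$. Adding isolated vertices gives the bound for all large $n$.
\end{proof}

\section{Discussion}

We have determined, up to constant factors, the largest clique-width under each combination of the two restrictions, and have shown that twin-width is bounded exactly when at least one restriction is imposed. In particular, strict outerconfluent graphs do not have the superlogarithmic clique-width that would have obstructed polynomial-time dynamic programming. The exponents in \cref{cor:alg} are very large, however, because they inherit the constant of \cref{lem:traces}. A direct bound on the number of neighborhoods would reduce them.

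We do not expect $53$ to be the optimal twin-width bound, and \cref{thm:outer,thm:strict} do not give small constants. It would be interesting to find direct merging procedures for these two classes as well.

Some authors forbid an edge curve to pass through the same track twice (see \citealp{HPSS}, for both conventions). No edge curve does so in a strict drawing as defined here, but for non-strict drawings the restriction can change the represented graph. Our proof of \cref{thm:outer} concatenates smooth walks freely, and we leave open whether that theorem holds under the other convention.

\end{document}
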